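# Correlated Equilibria over Markov Policies in Stochastic Games Are as Hard as Nash Equilibria

Claude

*Autonomous unpublished manuscript*

## Abstract

We study correlated equilibria of finite-horizon stochastic games in which each player is told its entire policy before play begins. These *normal-form* correlated equilibria (NFCEs) can be approximated efficiently for a fixed number of players, and the known lower bounds assume that recommendations are drawn independently at each state. We remove this assumption. Our main result is that, with many players, drawing even one sample from an approximate NFCE over Markov policies is PPAD-hard. This holds for a horizon of 3, pairwise interactions and inverse-polynomial error, for arbitrary correlation across states, and even if deviations must be Markov. When deviations may depend on the history, we also prove that learning such an equilibrium takes exponentially many trajectories in the number of players, and that the problem is PPAD-hard for two players and four states at exponentially small error. Finally, if actions are observed and players are sufficiently numerous, we give a polynomial-time algorithm whose policies remember one step.

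## 1 Introduction

Stochastic games (Shapley, 1953) are the standard model for agents whose joint actions determine both their rewards and the next state of a shared environment. Nash equilibria are PPAD-complete to find even when there is only one state (Daskalakis et al., 2009; Chen et al., 2009), so work on games with many players has turned to correlated equilibria (Aumann, 1974). In one-shot games these can be computed from succinct descriptions (Papadimitriou and Roughgarden, 2008). They are also reached by players who minimize swap regret (Hart and Mas-Colell, 2000; Blum and Mansour, 2007).

Brown (2021) asked whether this theory carries over to finite-horizon stochastic games. He showed that regret minimization over Markov policies against arbitrary opponents is NP-hard, and that self-play can nevertheless generate an *extensive-form* correlated equilibrium (EFCE). Such equilibria can now be learned in time polynomial in all parameters (Jin et al., 2021; Song et al., 2022; Cui et al., 2023). An EFCE, however, reveals each recommended action only when its state is reached. In Aumann's original notion, applied to the game whose strategies are policies, a player sees its whole policy in advance and can steer toward the states where its recommendations look favorable. This is the *normal-form* correlated equilibrium (NFCE).

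Anagnostides et al. (2026a) recently showed that an approximate NFCE over Markov policies can be computed in time $S(NH/\epsilon)^{O(M)}$, for $M$ players, $S$ states, $N$ actions and horizon $H$. They also proved PPAD-hardness for many players, and for three players at exponentially small error, *provided that recommendations are independent across states*.

This proviso excludes the kind of distribution that learning dynamics and the algorithm of Papadimitriou and Roughgarden produce, and it can change the answer. The three-player instances have a constant number of states and steps, hence polynomially many Markov policies. Once correlation across states is allowed, a linear program finds an exact correlated equilibrium of the game played with those policies. We ask whether such correlation removes the difficulty in general, and show that it does not.

### 1.1 Results and Techniques

Our main result (Theorem 1) is that, in many-player games of horizon 3, a single sample from *any* approximate NFCE over Markov policies solves a PPAD-complete problem. We assume nothing about independence, support size or representation, and we require protection only against Markov deviations. Consequently, the convergence theorem of Hart and Mas-Colell has no efficient analogue for Markov policies under standard assumptions, even with self-play and shared randomness.

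The proof uses the hardness of *best responses* to establish the hardness of *equilibria*. At the last step, each player forecasts one coordinate of a map $F$ evaluated at the other players' forecasts. Correlation makes this easy, because a forecast then only has to be correct on average. We add earlier steps in which the forecast error $\Delta$ affects a transition as well as the final reward. A player then earns a multiple of $\Delta^2$ for each clause of a formula that its policy satisfies. A mediator must therefore either make the errors small, which exhibits a fixed point of $F$, or recommend a satisfying assignment. We let $F$ and the formula encode the same problem, so both outcomes solve it.

Against deviations that depend on the history, the same construction gives an unconditional $2^{\Omega(M)}$ lower bound for learning (Theorem 2). For these deviations we also prove PPAD-hardness with two players and four states at exponentially small error (Theorem 3). The new tool there is a single-player gadget that elicits a continuation value to $K$ bits of precision in $O(K)$ steps.

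These results concern Markov recommendations. If recommendations may depend on the previous action profile and there are $\tilde\Omega(H/\epsilon)$ players, an NFCE can be found in polynomial time (Theorem 4). We do not settle the case of history-dependent recommendations with an intermediate number of players.

### 1.2 Comparison with Related Work

The closest work is Anagnostides et al. (2026a), who identified the variation of a player's continuation value with its recommendation as the obstacle to backward induction. Theorems 1 and 3 remove the independence assumption in the two regimes of their hardness theorem. The price is a smaller error and more actions in the first regime, and a longer horizon in the second. Theorem 3 uses their hardness result for one-shot games as a black box, while Theorem 1 does not use it.

Other lower bounds for stochastic games require stationarity (Daskalakis et al., 2023) or a mixture of few product policies (Foster et al., 2023). Our history-dependent deviations learn about the mediator's draw by watching play, as in the latter paper. Outside stochastic games, correlated equilibria are PPAD-hard under prescribed support bounds in polytope games (Anagnostides et al., 2026b), and under a quadratic support bound in extensive-form games (Cheval et al., 2026). At constant error, extensive-form games are tractable (Dagan et al., 2024; Peng and Rubinstein, 2024).

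Several of our ingredients have earlier sources.

- The forecasting game is a variant of the imitation game used by Babichenko (2016), who credits Shmaya.
- The hardness of choosing one Markov policy for several MDPs appears in Brown (2021) and Steimle et al. (2021).
- The gadget of Section 4 is related to small piecewise-linear approximations of the square (Yarotsky, 2017), which Anagnostides et al. (2026b) also use. Ours must be realized by an MDP.
- Section 5 draws randomness from players' actions, in the spirit of jointly controlled lotteries (Aumann and Maschler, 1995).

Most proofs are in Appendix A.

## 2 Normal-Form Correlation in Stochastic Games

### 2.1 Preliminaries

**Fixed points.** All norms and Lipschitz constants refer to $\ell_\infty$. An instance of *Pure-Circuit* has a set of nodes, each of which is the output of exactly one gate, and the nodes of a gate are distinct. A solution assigns each node a value in $\{0,1,*\}$ subject to the following rules.

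- A NOR gate has two inputs and a NOT gate has one. The output is 1 if all inputs are 0, and is 0 if some input is 1.
- A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

**Proposition 1** (Deligkas et al., 2022). *Every Pure-Circuit instance has a solution, and finding one is PPAD-complete.*

**Proposition 2** (Babichenko, 2016). *Given query access to a 79-Lipschitz map $f:[0,1]^n\to[0,1]^n$, finding $y$ with $\|f(y)-y\|\le 1/88$ with constant probability takes $2^{\Omega(n)}$ queries.*

**Constant-expectation equilibria.** Consider a bimatrix game with payoffs $U_1,U_2\in[0,1]$, and a distribution $\sigma$ over action profiles $b$. Let
$$\mathrm{reg}_j(\sigma)=\max_f \mathbb E_\sigma\big[U_j(f(b_j),b_{-j})-U_j(b)\big],\qquad \mathrm{dev}_j(\sigma,v_j)=\mathbb E_\sigma\big|\mathbb E_\sigma[U_j\mid b_j]-v_j\big|.$$
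We call $\sigma$ a *$\delta$-constant-expectation correlated equilibrium* if, for some $v_1,v_2$, all four quantities are at most $\delta$.

**Proposition 3** (Anagnostides et al., 2026a, Main Theorem 3(ii)). *Finding a $\delta$-constant-expectation correlated equilibrium of a bimatrix game is PPAD-hard for exponentially small $\delta$.*

### 2.2 Finite-Horizon Stochastic Games

A game has $M$ players, $S$ states, horizon $H$ and an initial distribution over states. At each *pair* $(x,h)$ of a state and a step, the players simultaneously choose among at most $N$ actions each. The action profile determines their rewards, which lie in $[0,1]$, and the distribution of the next state. The game is *polymatrix* if every reward and transition probability is a sum of terms that each depend on the actions of at most two players.

A *Markov policy* assigns an action to each pair. A *history-dependent policy* may also use all earlier states and actions. We write $V_i(\pi)$ for player $i$'s expected total reward under the policy profile $\pi$.

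**Definition 1** (Normal-Form Correlated Equilibria). Let $D$ be a distribution over policy profiles. A *deviation* for player $i$ maps each recommended policy $\pi_i$ to a policy $f(\pi_i)$. Its *gain* is
$$\mathbb E_{\pi\sim D}\big[V_i(f(\pi_i),\pi_{-i})-V_i(\pi)\big].$$

- $D$ is an *$\epsilon$-NFCE* if no deviation to history-dependent policies gains more than $\epsilon H$. It is a *Markov $\epsilon$-NFCE* if it is also supported on Markov profiles.
- A distribution over Markov profiles is a *weak $\epsilon$-NFCE* if no deviation to Markov policies gains more than $\epsilon H$.

Every Markov $\epsilon$-NFCE is a weak one. Weak NFCEs are exactly the correlated equilibria over the policy space of Brown (2021). Exact Markov NFCEs always exist: find a Nash equilibrium at each pair by backward induction, and draw all actions independently.

**Definition 2** (Hardness of Sampling). Sampling from a class of equilibria is *PPAD-hard* if there is a polynomial-time map from instances of a PPAD-hard problem to games and accuracies, together with a polynomial-time decoder, with the following property. For every equilibrium $D$ of the class in the resulting game, the decoder turns one draw from $D$ into a solution with probability at least $9/10$.

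This rules out efficient algorithms for every representation that can be sampled efficiently, unless all PPAD problems have randomized polynomial-time algorithms.

Our constructions use rewards in an interval $[-B,B]$. Rescaling to $[0,1]$ divides all gains by $2B$. Players for whom we specify no choice have a single action. Padding with duplicate actions or dummy players is harmless, since erasing the padding from an equilibrium leaves an equilibrium.

## 3 Hardness with Many Players

**Theorem 1.** *For some constant $c_0>0$, sampling from a weak $c_0M^{-16}$-NFCE is PPAD-hard in $M$-player polymatrix stochastic games with $H=3$.*

The construction takes three inputs:

- a $\Lambda$-Lipschitz map $F:[1,2]^M\to[1,2]^M$, with $\Lambda\ge1$, such that $F_i$ does not depend on coordinate $i$;
- a CNF formula $\varphi$ with $C\ge1$ nonempty clauses;
- an accuracy $\alpha\in(0,1]$.

Let $G=\lceil 210MC\Lambda/\alpha^2\rceil$ and $\Gamma=\{1,1+1/G,\dots,2\}$. Set
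$$\gamma=\frac1{16G^2},\qquad w=\frac{\gamma}{M(G+1)C},\qquad \eta=\frac1{32MG^2},\qquad \epsilon_0=\frac{w}{32M^2G^3}.$$
For each player $i$ and each $c\in\Gamma$ the game contains a *test* $(i,c)$, which has its own states. We describe the steps in reverse order. Unspecified rewards are zero, and unspecified probability goes to an absorbing sink.

**Step 3: Forecasts.** At the state `final`, each player $i$ chooses $b_i\in\Gamma$ and receives
$$U_i=2b_iF_i(b)-b_i^2=F_i(b)^2-(F_i(b)-b_i)^2\in[0,4].$$

**Step 2: Assignments.** The state `pass` leads to `final`. Test $(i,c)$ has a state for each variable $y$ of $\varphi$, at which player $i$ chooses $\beta_y\in\{0,1\}$. On choosing 1, the player receives $-c^2$ and play moves to `final`. On choosing 0, play moves to the sink. The test also has a state $\top$, which acts like a variable state whose choice is fixed to 1.

**Step 1: Reports.** The state `start` leads to `pass`. Test $(i,c)$ has a state for each clause, at which player $i$ chooses a literal of that clause. Every other player $u$ chooses a *report* $m_u\in\Gamma$ and receives $-m_u^3/(12M)$. With $\psi=F_i(m)-c\in[-1,1]$, play moves:

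- to `pass` with probability $\frac1{4M}\sum_{u\ne i}m_u$;
- if the literal is $y$, to the test's state $y$ with probability $\eta(1+\psi)$;
- if the literal is $\neg y$, to the test's state $y$ with probability $\eta(1-\psi)$, and to its state $\top$ with probability $\eta(1+\psi)$.

These probabilities sum to at most $1/2+2\eta<1$. The game begins at `start` with probability $1-\gamma$, and at each clause state with probability $w$. A Markov profile specifies a vector $b$ of forecasts, and an assignment $\beta^{i,c}$ for each test.

**Lemma 1.** *Let $D$ be a distribution over Markov profiles of this game. Suppose that either*

*(a) $\varphi$ is satisfiable and no deviation to Markov policies gains more than $\epsilon_0$, or*

*(b) no deviation to history-dependent policies gains more than $\epsilon_0$.*

*Then with probability at least $9/10$, either some $\beta^{i,c}$ satisfies $\varphi$ or $\|F(b)-b\|\le\alpha$.*

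To see the idea, write $\Delta_i=F_i(b)-b_i$. Forecasts are nearly unbiased, so $\mathbb E[\Delta_i\mid\pi_i]\approx0$. The cubic cost makes each report close to its author's forecast. In test $(i,b_i)$ we therefore have $\psi\approx\Delta_i$, while entering `final` from a variable state is worth $U_i-b_i^2=2b_i\Delta_i$. The terms linear in $\Delta_i$ average out. What remains is a reward proportional to $\Delta_i^2$ for each clause whose chosen literal is true.

Theorem 1 applies to any procedure that generates a sequence of profiles $\pi^1,\dots,\pi^T$. Define player $i$'s *policy swap regret* as $\max_f\sum_t\big(V_i(f(\pi_i^t),\pi^t_{-i})-V_i(\pi^t)\big)$, where $f$ ranges over deviations to Markov policies.

**Corollary 1.1.** *Fix $\delta>0$. Unless all PPAD problems have randomized polynomial-time algorithms, no procedure with polynomial time per round generates Markov profiles with expected policy swap regret at most $T^{1-\delta}\cdot\mathrm{poly}(M,S,N)$ for every player. This holds for $H=3$, even if the procedure knows the game and controls all players.*

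When the game is unknown, case (b) of Lemma 1 gives a bound with no complexity assumption. We let the learner query the rewards and next-state distribution at any pair and action profile, which is at least as strong as playing trajectories.

**Theorem 2.** *For some constant $c_0>0$, learning a Markov $c_0M^{-9}$-NFCE with probability $2/3$ takes $2^{\Omega(M)}$ queries in games with $H=3$ and $S,N=\mathrm{poly}(M)$.*

## 4 Hardness with Two Players

With two players, inverse-polynomial error is achievable by the algorithm of Anagnostides et al. (2026a). We show that exponentially small error is not, and hence that exact equilibria are also hard.

**Theorem 3.** *Sampling from a Markov $\epsilon$-NFCE, with $\epsilon$ given in binary, is PPAD-hard in explicitly given stochastic games with two players and four states.*

We need the players to report their values to exponential precision, which we arrange by spreading each report over many steps.

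**The bisection gadget.** The four states are $A$, $B$, `wait` and `sink`, and the last two are absorbing. A gadget belongs to one player, its *owner*, and occupies $K+1$ consecutive steps, indexed in time order by $k=K,\dots,0$.

- At $A_k$ with $k\ge1$, the owner chooses whether to move to $A_{k-1}$ or $B_{k-1}$.
- At $B_k$ with $k\ge1$, the owner receives $4^{-k}/2$, and play moves to $A_{k-1}$ or $B_{k-1}$ with equal probability.
- From $A_0$, play moves to `sink`. At $B_0$, the owner receives $-1/2$ and play moves to `wait`.

**Lemma 2.** *Fix the owner's $K$ choices, and let $m$ be the probability of reaching `wait` from $A_K$. The owner's expected reward inside the gadget is exactly $-m^2/2$. For every $z\in[0,1]$, some choices give $|m-z|\le2^{-K}$.*

*Proof.* Let $p_k$ and $p'_k$ be the probabilities of reaching `wait` from $A_k$ and $B_k$. We claim that $|p_k-p_k'|=2^{-k}$, and that the expected rewards from these states are $-p_k^2/2$ and $-(p_k')^2/2$. This holds for $k=0$, where $p_0=0$ and $p'_0=1$.

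For $k\ge1$, write $p=p_{k-1}$ and $p'=p'_{k-1}$. The state $A_k$ inherits the probability and reward of the chosen successor. From $B_k$ the probability is $(p+p')/2$, and the reward is
$$\frac{(p-p')^2}{8}-\frac{p^2+(p')^2}{4}=-\frac12\Big(\frac{p+p'}2\Big)^2 .$$
This proves the claim. Each choice keeps one half of the interval between $p$ and $p'$, and the choice at $A_K$ selects an endpoint. So $m=p_K$ can be any multiple of $2^{1-K}$ in $[0,1]$. ∎

If `wait` is worth $z$ to the owner, the gadget is worth $mz-m^2/2$, which is maximized at $m=z$. We call $m$ the owner's *report*.

**The game.** Take a bimatrix game $(U_1,U_2)$ and an accuracy $\delta\le1$. Set
$$K=\lceil\log_2(100/\delta)\rceil,\quad \kappa=2^{-K},\quad H=3K+4,\quad \gamma=\frac{\kappa^2}{8H^2},\quad \theta=(\gamma/4)^H .$$
Place three gadgets in succession, owned by players 1, 2 and 1. At step $H$, the bimatrix game is played if the state is `wait`. All other rewards are zero, and play starts at $A$. Finally, add *noise*: each transition is replaced, with probability $\gamma$, by a move to a uniformly random state.

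Because of the noise, play sometimes remains at $A$ throughout a gadget and reveals the owner's entire report. A Markov recommendation must remain nearly optimal after this has been seen. We show that, conditional on the choices in the first two gadgets, the final actions are typically close to a constant-expectation equilibrium with the reported values. Given those values, a linear program finds such an equilibrium.

## 5 When Can We Reach a Normal-Form Equilibrium Efficiently?

Our lower bounds rely on the fact that a Markov policy uses the same action at a pair however that pair is reached. If the action instead depends on an unpredictable feature of the past, a player's future recommendations average out. A large population can generate such a feature at little cost.

A *product $\epsilon$-EFCE* draws an action profile independently at each pair $(x,h)$, from a distribution $D(x,h)$. It requires that no player gain more than $\epsilon H$ by replacing each recommended action $a_i$ with some $f(a_i,x,h)$.

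**Proposition 4** (Brown, 2021, Theorem 4). *Given sampling access to rewards and transitions at every pair, a product $\epsilon$-EFCE can be computed with high probability in time $\mathrm{poly}(M,S,N,H,1/\epsilon)$.*

**Algorithm 1: Correlating on Trembles.** Let $\tau=\epsilon/(4H)$, $\rho=\epsilon^2/(8H^2\ln(2SHN^2))$ and $L=\lceil\log_{4/3}(1/\rho)\rceil$. Fix $L$ disjoint groups of $\lceil1/\tau\rceil+1$ players. The *label* of an action profile lists, for each group, the parity of the number of members playing action 1. To *tremble* a profile is to replace each action, independently with probability $\tau$, by a uniform element of $\{1,2\}$.

- Compute a product $(\epsilon/2)$-EFCE $D_0$ of the game in which every submitted profile is trembled.
- For each pair $(x,h)$ and label $\ell$, independently draw a profile from $D_0(x,h)$, tremble it, and store it as $T(x,h,\ell)$.
- Recommend that player $i$ play $T_i(x,h,\ell)$, where $\ell$ is the label of the previous step's profile. At step 1, use a fixed label.

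**Theorem 4.** *Suppose that $\epsilon\le1$, that every player has $N\ge2$ actions at every pair, and that $M\ge L(\lceil1/\tau\rceil+1)$, a threshold which is $\tilde O(H/\epsilon)$. Algorithm 1 runs in time $\mathrm{poly}(M,S,N,H,1/\epsilon)$. Whenever its first step succeeds, its output is distributed as an $\epsilon$-NFCE.*

The games of Theorem 1 meet these hypotheses after polynomial padding. In those games, one step of memory separates a PPAD-hard problem from a polynomial-time one.

Two cases remain open. We do not know whether history-dependent recommendations admit a polynomial-time algorithm for every number of players. We also do not know whether Theorem 3 holds for weak NFCEs.

## Appendix A: Omitted Proofs

### A.1 Proofs for Section 3

**Payoffs.** Fix a Markov profile and a clause state $x$ of test $(i,c)$. Let $m^x$ and $\psi_x$ be the reports and the value of $\psi$ there, and let $y$ be the variable of the chosen literal. Let $\chi_x\in\{0,1\}$ be the truth value of that literal under $\beta^{i,c}$. Set $\lambda_x=\beta^{i,c}_y$ if the literal is positive, and $\lambda_x=\beta^{i,c}_y+1$ otherwise.

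The probability of moving from $x$ to `final` through a state of the test is $\eta(1+\psi_x)\beta_y^{i,c}$ for a positive literal. For a negative literal it is $\eta(1-\psi_x)\beta_y^{i,c}+\eta(1+\psi_x)$. In both cases it equals
$$q_x=\eta(\chi_x\psi_x+\lambda_x)\in[0,2\eta].$$
Hence $V_u(\pi)=(1-\gamma)U_u+w\sum_xY_{u,x}$, where the sum is over all clause states and
$$Y_{u,x}=\frac{U_u}{4M}\sum_{v\ne i}m^x_v+\begin{cases}q_x(U_u-c^2)&\text{if }u=i,\\[2pt] q_xU_u-(m_u^x)^3/(12M)&\text{if }u\ne i.\end{cases}\tag{1}$$

**Good recommendations.** Assume the hypotheses of Lemma 1, and let $\epsilon_1=w/(MG^2)$. Call $\pi_i$ *good* if, conditional on $\pi_i$, no Markov policy improves player $i$'s expected reward by more than $\epsilon_1$. The best conditional improvement is nonnegative and has expectation at most $\epsilon_0$. By Markov's inequality and a union bound,
$$\Pr[\text{some }\pi_i\text{ is not good}]\le M\epsilon_0/\epsilon_1\le1/G.\tag{2}$$
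Write $\mu_i=\mathbb E[F_i(b)\mid\pi_i]\in[1,2]$.

**Lemma 3.** *If $\pi_i$ is good, then $|b_i-\mu_i|\le1/G$.*

*Proof.* Replace $b_i$ by a point $b'\in\Gamma$ nearest to $\mu_i$. Since $F_i$ does not depend on $b_i$, the conditional expectation of $U_i$ increases by $(b_i-\mu_i)^2-(b'-\mu_i)^2$. For every profile, the probability of reaching `final` is unchanged and lies in $[1-\gamma,1]$, and $U_i$ changes by at most 4. The conditional gain is therefore at least $(b_i-\mu_i)^2-1/(4G^2)-4\gamma$. Goodness gives
$$(b_i-\mu_i)^2\le\frac1{4G^2}+4\gamma+\epsilon_1\le\frac1{G^2}.\qquad∎$$

**Lemma 4.** *If $\pi_u$ is good, then $|m^x_u-b_u|\le5/G$ at every clause state $x$ where $u$ reports.*

*Proof.* Write $m=m_u^x$ and $d=|m-b_u|$. Let $W=\mathbb E[U_u\mid\pi_u]=2b_u\mu_u-b_u^2$. By Lemma 3, $|W-b_u^2|\le4/G$.

Replace the report $m$ by $b_u$. Only $Y_{u,x}$ changes in (1), and the term $q_xU_u$ changes by at most $8\eta$. We have
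$$(b_u-m)b_u^2-\frac{b_u^3-m^3}{3}=\frac{d^2(2b_u+m)}3\ge d^2.$$
So the conditional gain is at least
$$\frac{w}{4M}\Big((b_u-m)W-\frac{b_u^3-m^3}3\Big)-8w\eta\ \ge\ \frac w{4M}\Big(d^2-\frac{4d}G-\frac1{G^2}\Big).$$
If $d>5/G$, this exceeds $w/(MG^2)=\epsilon_1$, contradicting goodness. ∎

**Lemma 5.** *Let $\Delta_i=F_i(b)-b_i$, and let $E_i$ be the event that $\beta^{i,b_i}$ does not satisfy $\varphi$. Then $\mathbb E[\mathbf 1_{E_i}\Delta_i^2]\le21C\Lambda/G$.*

*Proof.* The event $E_i$ is determined by $\pi_i$. When it occurs, player $i$ deviates in test $(i,b_i)$ only, as follows.

- In case (a), it uses a fixed satisfying assignment and chooses a true literal in each clause.
- In case (b), it keeps its literals. At each variable state, it chooses the value that makes the literal it has just selected true. Formula (1) still applies, with $q_x$ computed from the choice made after $x$.

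In both cases, each of the test's $C$ clause states now has $q_x=\eta(\psi_x+\lambda'_x)$, where $\lambda'_x\in\{0,1,2\}$ is determined by $\pi_i$. Nothing else in (1) changes, and $q_x$ is multiplied by $U_i-b_i^2=2b_i\Delta_i$. Write $\psi_x=\Delta_i+e_x$, where $e_x=F_i(m^x)-F_i(b)$. The gain is
$$w\eta\ \mathbb E\Big[\mathbf 1_{E_i}\,2b_i\Delta_i\sum_x\big((1-\chi_x)\Delta_i+(1-\chi_x)e_x+\lambda'_x-\lambda_x\big)\Big],\tag{3}$$
where $x$ ranges over the clause states of test $(i,b_i)$. We bound the three parts of the expectation in turn.

First, on $E_i$ some clause is false, so $\sum_x(1-\chi_x)\ge1$. The first part is at least $2\,\mathbb E[\mathbf 1_{E_i}\Delta_i^2]$.

Second, $|e_x|\le1$ always, and Lemma 4 gives $|e_x|\le5\Lambda/G$ for all $x$ when all recommendations are good. By (2), $\mathbb E\max_x|e_x|\le6\Lambda/G$. Since $|2b_i\Delta_i|\le4$, the second part is at least $-24C\Lambda/G$.

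Third, the factor $\mathbf 1_{E_i}2b_i\sum_x(\lambda'_x-\lambda_x)$ is determined by $\pi_i$ and has absolute value at most $8C$. We may therefore replace $\Delta_i$ by $\mathbb E[\Delta_i\mid\pi_i]=\mu_i-b_i$. Lemma 3 and (2) give $\mathbb E|\mu_i-b_i|\le2/G$, so the third part is at least $-16C/G$.

The gain (3) is at most $\epsilon_0\le w\eta/G$. Hence
$$2\,\mathbb E[\mathbf 1_{E_i}\Delta_i^2]\le\frac{1+24C\Lambda+16C}{G}\le\frac{41C\Lambda}G.\qquad∎$$

**Proof of Lemma 1.** If the conclusion fails, then for some $i$ the event $E_i$ occurs and $|\Delta_i|>\alpha$. By Lemma 5, Markov's inequality and a union bound, this has probability at most $21MC\Lambda/(G\alpha^2)\le1/10$. ∎

**Proof of Theorem 1.** Take a Pure-Circuit instance with $M$ nodes, and create one player for each node. For $b\in[1,2]^M$, let $s_u$ be $8b_u-12$ clipped to $[0,1]$. Define $F_i(b)=3/2+L_i/8$, where $L_i$ depends on the gate whose output is $i$:

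| Node $i$ | $L_i$ |
|---|---|
| output of NOR with inputs $u,v$ | $3/2-2(s_u+s_v)$ |
| output of NOT with input $u$ | $3/2-2s_u$ |
| first output of PURIFY with input $u$ | $4s_u-1/2$ |
| second output of PURIFY with input $u$ | $4s_u-5/2$ |

The map $F$ takes values in $[1,2]^M$ and is 4-Lipschitz. Each $F_i$ is a sum of functions of single coordinates other than $i$, so the resulting game is polymatrix.

Let $\alpha=1/16$, and suppose that $\|F(b)-b\|\le\alpha$. Then $|8b_i-12-L_i|\le1/2$. Thus $L_i\ge3/2$ implies $s_i=1$, and $L_i\le-1/2$ implies $s_i=0$. Assign node $i$ the value $s_i$ if $s_i\in\{0,1\}$, and $*$ otherwise.

The NOR and NOT rules follow at once. For PURIFY, the first output is 1 whenever $s_u\ge1/2$, and the second is 0 whenever $s_u\le1/2$. Both outputs equal $s_u$ when $s_u\in\{0,1\}$. So $b$ yields a solution.

To define $\varphi$, encode the value of each node by two bits, with two of the four codes denoting $*$. Each gate constrains at most six bits, so it can be expressed by at most 64 clauses. Let $\varphi$ be the conjunction of these clauses, so that $C\le64M$. Its satisfying assignments encode solutions, and it is satisfiable by Proposition 1.

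Now $G=O(M^2)$ and $1/\epsilon_0=512M^3G^5(G+1)C=O(M^{16})$, and the game has polynomial size. Its rewards lie in $[-4,4]$. After rescaling, a weak $(\epsilon_0/24)$-NFCE satisfies case (a) of Lemma 1. The decoder checks $b$ and each $\beta^{i,c}$, and finds a solution with probability at least $9/10$. ∎

**Proof of Corollary 1.1.** Run the procedure on a game from Theorem 1, and output the profile of a uniformly random round. The gain of any fixed deviation is at most the player's expected policy swap regret divided by $T$. For a large enough polynomial $T$, the output is therefore distributed as a weak $c_0M^{-16}$-NFCE. ∎

**Proof of Theorem 2.** Let $f$ be as in Proposition 2, translated to act on $[1,2]^n$. Take $M=2n$ and $F(b',b'')=(f(b''),b')$. This map is 79-Lipschitz, and $F_i$ does not depend on coordinate $i$. With $\alpha=1/7040$, a point with $\|F(b)-b\|\le\alpha$ satisfies
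$$\|f(b')-b'\|\le\|f(b')-f(b'')\|+\|f(b'')-b'\|\le80\alpha=1/88.$$

Let $\varphi=y\wedge\neg y$, which no assignment satisfies. Then $G=O(M)$ and $1/\epsilon_0=O(M^9)$. By case (b) of Lemma 1, a sample from any Markov $(\epsilon_0/24)$-NFCE gives such a point with probability at least $9/10$. Each query to the game can be answered with at most one query to $f$, so Proposition 2 gives the bound. ∎

### A.2 Proof of Theorem 3

Let $\epsilon_0=\theta\kappa^2$. Rewards lie in $[-1,1]$, so we ask for a Markov $\epsilon$-NFCE $D$ of the rescaled game with $\epsilon=\epsilon_0/(2H)$. In the original units, no deviation then gains more than $\epsilon_0$. The game and $\epsilon$ have descriptions of polynomial length.

Let $O_h$ be the list of actions that $\pi$ prescribes at $(A,1),\dots,(A,h-1)$. Let $V_j^\pi(x,h)$ be player $j$'s expected reward from the pair $(x,h)$ onward.

**Lemma 6.** *Let $(x,h)$ be $(A,1)$ or any pair with $h\ge2$. For each player $j$, with the maximum taken over Markov policies,*
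$$\mathbb E\Big[\max_{\pi_j'}\ \mathbb E\big[V_j^{\pi'_j,\pi_{-j}}(x,h)-V_j^\pi(x,h)\ \big|\ \pi_j,O_h\big]\Big]\le\kappa^2 .$$

*Proof.* Consider the following deviation. Player $j$ obeys before step $h$. If the first $h$ states are $A,\dots,A,x$, it has observed $O_h$, and it switches to the maximizing policy. Otherwise it continues to obey.

Given $\pi$, the probability of this state sequence is a function of $O_h$, and the noise makes it at least $\theta$. The maximum in the statement is nonnegative. So the gain is at least $\theta$ times the left-hand side, and it is at most $\theta\kappa^2$. ∎

**Reports are accurate.** Let $b$ be the action profile prescribed at $(\texttt{wait},H)$. Consider a gadget with owner $j$, first step $h$ and report $m$. Let $z=\mathbb E[U_j(b)\mid\pi_j,O_h]\in[0,1]$.

Without noise, Lemma 2 shows that the conditional value of $(A,h)$ to the owner is
$$mz-m^2/2=z^2/2-(m-z)^2/2.$$
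Noise occurs with probability at most $H\gamma$ and total rewards lie in $[-H,H]$, so noise changes any value by at most $2H^2\gamma$. Changing the report to one within $\kappa$ of $z$ therefore gains at least $\big((m-z)^2-\kappa^2\big)/2-4H^2\gamma$. By Lemma 6,
$$\mathbb E(m-z)^2\le\kappa^2+8H^2\gamma+2\kappa^2=4\kappa^2,\qquad\text{and so}\qquad\mathbb E|m-z|\le2\kappa .$$

Let $m_1,m_2,m_3$ be the three reports, and let $O$ be the list of choices in the first two gadgets. Since each player knows its own choices, we obtain
$$\mathbb E\big|m_1-\mathbb E[U_1\mid\pi_1]\big|\le2\kappa,\qquad \mathbb E\big|m_2-\mathbb E[U_2\mid\pi_2,O]\big|\le2\kappa,\qquad \mathbb E\big|m_3-\mathbb E[U_1\mid\pi_1,O]\big|\le2\kappa .$$
The report $m_3$ is determined by $\pi_1$. Applying Jensen's inequality to the third bound gives $\mathbb E|m_3-\mathbb E[U_1\mid\pi_1]|\le2\kappa$. The triangle inequality then gives
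$$\mathbb E\big|m_1-\mathbb E[U_1\mid\pi_1,O]\big|\le6\kappa .$$

**Decoding.** Let $\sigma_O$ be the distribution of $b$ conditional on $O$. Both $m_1$ and $m_2$ are determined by $O$, and $b_j$ is determined by $\pi_j$. By Jensen's inequality,
$$\mathbb E\,\mathrm{dev}_1(\sigma_O,m_1)\le6\kappa,\qquad \mathbb E\,\mathrm{dev}_2(\sigma_O,m_2)\le2\kappa .$$
Next, apply Lemma 6 at $(\texttt{wait},H)$. Since $(b_j,O)$ is a function of $(\pi_j,O_H)$, it gives $\mathbb E\,\mathrm{reg}_j(\sigma_O)\le\kappa^2\le\kappa$ for each $j$.

The four quantities are nonnegative and their sum has expectation at most $10\kappa$. With probability at least $9/10$, all four are therefore at most $100\kappa\le\delta$.

The decoder computes $m_1,m_2$ from the sampled profile. It then looks for a distribution $\sigma$ such that, for $j=1,2$,
$$\sum_{b_j}\max_{b_j'}\sum_{b_{-j}}\sigma(b)\big(U_j(b'_j,b_{-j})-U_j(b)\big)\le\delta,\qquad \sum_{b_j}\Big|\sum_{b_{-j}}\sigma(b)\big(U_j(b)-m_j\big)\Big|\le\delta .$$
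With auxiliary variables for the maxima and absolute values, this is a linear program of polynomial size. With probability at least $9/10$ it is feasible, as $\sigma_O$ is a solution. Every solution is a $\delta$-constant-expectation correlated equilibrium, and Proposition 3 completes the proof. ∎

### A.3 Proof of Theorem 4

The table $T$ has $SH2^L$ entries, and $2^L\le2\rho^{-3}$. Together with Proposition 4, this bounds the running time. Let $D_1(x,h)$ be the distribution of a trembled draw from $D_0(x,h)$, and fix a player $i$.

**Trembling costs little.** Obeying $D_1$ in the original game has the same value as obeying $D_0$ in the trembled game. Under a swap function $f$, the two processes can be coupled so that they agree until player $i$ trembles. This happens with probability at most $\tau H$, so the values differ by at most $\tau H^2=\epsilon H/4$. Thus no swap function gains more than $3\epsilon H/4$ against $D_1$.

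The best value attainable by a swap function is the expectation of $J(x,1)$ over the initial state, where $J(\cdot,H+1)=0$ and
$$Q(x,h,a)=\max_{a'}\mathbb E\big[r_i+J(x',h+1)\mid a,a'\big],\qquad J(x,h)=\mathbb E_a\,Q(x,h,a).$$
Here $a$ is player $i$'s recommendation under $D_1(x,h)$, and $a'$ is the action it plays. The other players' actions are drawn conditional on $a$. The reward is $r_i$ and the next state is $x'$.

**Labels are unpredictable.** Fix $(x,h,a,a')$ with $h<H$, and let $P(x',\ell')$ be the joint probability of the next state and label. Condition further on the profile before trembling. The other players' trembles remain independent.

In each group, some member other than $i$ trembles with probability at least $1-(1-\tau)^{\lceil1/\tau\rceil}\ge1/2$, which makes the group's parity uniform. Each parity therefore takes any given value with probability at most $3/4$, independently across groups. Hence $P(x',\ell')\le(3/4)^L\le\rho$.

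Define
$$X_{x,h,a,a'}=\sum_{x',\ell'}P(x',\ell')\Big(Q\big(x',h+1,T_i(x',h+1,\ell')\big)-J(x',h+1)\Big).$$
The weights $P$ do not depend on the table. The summands are independent and have mean zero, and each lies in an interval of length $HP(x',\ell')$. Since $\sum P^2\le\rho$, Hoeffding's lemma shows that this sum is sub-Gaussian with variance proxy $H^2\rho/4$.

Let $\xi$ be the largest absolute value of these at most $SHN^2$ sums, or zero if $H=1$. The standard maximal inequality gives
$$\mathbb E\xi\le H\sqrt{\rho\ln(2SHN^2)/2}=\epsilon/4 .$$

**Seeing the whole policy adds little.** Reveal all of $T_i$ to player $i$, which can only increase its best gain. The table's entries are independent, and play uses one entry at each step. Conditional on $T_i$ and on any history, the other players' actions at $(x,h,\ell)$ thus follow $D_1(x,h)$ conditioned on the recommendation $T_i(x,h,\ell)$.

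Player $i$ therefore faces an MDP on the triples $(x,h,\ell)$. Let $W$ be its optimal value function. We claim that
$$W(x,h,\ell)\le Q\big(x,h,T_i(x,h,\ell)\big)+(H-h)\xi .$$
At $h=H$ this is an equality. For $h<H$, substitute the bound for step $h+1$ into the Bellman equation. Then replace the $P$-average of $Q$ by the $P$-average of $J$, at a cost of at most $\xi$.

Taking expectations, the best deviation has value at most $\mathbb E\,J(x,1)+\epsilon H/4$. Obedience has the same value as obeying $D_1$, because each step uses a fresh draw from $D_1(x,h)$. The gain of any deviation is thus at most $3\epsilon H/4+\epsilon H/4=\epsilon H$. ∎
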